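\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\def\R{\mathbb R}
\def\bE{\mathbf E}
\def\1{\mathbf 1}
\def\sC{\mathscr C}
\def\sL{\mathscr L}
\def\sS{\mathscr S}
\def\a{\alpha}
\def\ab{\bar\alpha}
\def\eps{\varepsilon}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\Re{\operatorname{Re}}
\def\<{\langle}
\def\>{\rangle}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}
\title[Negative definite symbols in H\"older space]{Elliptic negative definite symbols in H\"older space and the martingale problem}
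\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how smooth in the space variable an elliptic negative definite symbol on $\R^d$ must be for its martingale problem to be well posed. If the symbol has a lower scaling property, every H\"older exponent is enough, whatever the structure of the L\'evy kernel. Schauder estimates and transition densities are obtained as well. Without scaling, the critical exponent is $d/2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}
This paper is about the equation
\begin{equation}\label{PDE}
\lambda u-\sL u=f\quad\text{in }\R^d,\qquad \sL:=-q(x,D)+b\cdot\nabla,
\end{equation}
where $b$ is a bounded continuous vector field and
$$
q(x,D)u(x):=(2\pi)^{-d/2}\int_{\R^d}\e^{\ii x\cdot\xi}q(x,\xi)\hat u(\xi)\,\d\xi .
$$
Throughout, $q$ is a \emph{symbol}: it is continuous, $|q(x,\xi)|\leq C(1+|\xi|^2)$, and each $q(x,\cdot)$ is a L\'evy exponent, that is, a continuous negative definite function vanishing at $0$.

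Our aim is to decide from the symbol alone whether $(\sL,C_c^\infty)$ determines a unique Markov process. This programme goes back to Jacob \cite{Ja} and Hoh \cite{Ho1,Ho2}; see \cite[Chapter 3]{BSW} for a survey. Hoh proved well-posedness of the martingale problem for real symbols comparable with a fixed L\'evy exponent $\psi$ such that $\psi(\xi)\geq c|\xi|^r$ at infinity. He assumes nothing about the L\'evy kernel, but needs more than $d$ derivatives of $q$ in $x$, each bounded by $C(1+\psi)$. For diffusions, H\"older continuity is enough. To our knowledge it has remained open whether this is so for general symbols, even when $\psi(\xi)=|\xi|^\a$.

The known results at low regularity use additional structure. K\"uhn \cite{Ku1} treated H\"older symbols which extend holomorphically in $\xi$ and, if $d\geq2$, are rotationally invariant. Mikulevicius and Pragarauskas \cite{MP} and Ling and Zhao \cite{LZ} considered kernels $\kappa(x,z)|z|^{-d-\a}\d z$ with $\kappa$ H\"older in $x$. For such kernels, Sobolev estimates under Dini and square-Dini conditions were recently obtained in \cite{Ry,DJK}. Fern\'andez-Real and Ros-Oton \cite{FR} allowed singular kernels that are H\"older in total variation. Mutually singular kernels were studied by Chen and Zhang \cite{CZ} and Kulczycki, Kulik and Ryznar \cite{KKR} when they come from an SDE, and by Knopova, Kulik and Schilling \cite{KKS} when their principal part is stable.

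\medskip
Our hypotheses involve only the size of $q$ and of its increments in $x$.

\begin{assumption}\label{A1}
There are a real L\'evy exponent $\psi$ and constants $\Lambda\geq1$, $0<\a\leq\ab\leq2$, $\beta,\gamma\in(0,1]$, $\eps\geq0$ such that, with $\Psi:=1+\psi$,
\begin{gather}
\Psi(t\xi)\geq\Lambda^{-1}t^\a\Psi(\xi)\ \ (t,|\xi|\geq1),\qquad \Psi(\xi)\leq\Lambda(1+|\xi|)^{\ab}\ \ (\xi\in\R^d);\label{H1}\tag{\bf H$_1$}\\
\Re q(x,\xi)\geq\Lambda^{-1}\Psi(\xi)-\Lambda,\quad x,\xi\in\R^d;\label{H2}\tag{\bf H$_2$}\\
\|q(\cdot,\xi)\|_{C^\gamma}\leq\Lambda\Psi(\xi)^{1+\eps},\quad\xi\in\R^d;\label{H3}\tag{\bf H$_3$}\\
b=0,\quad\text{or}\quad\|b\|_{C^\beta}\leq\Lambda\ \text{ and }\ \beta>\ab\big(\tfrac1\a-1\big).\label{H4}\tag{\bf H$_4$}
\end{gather}
Put
$$
\theta:=\frac{2\a}{d+2\a},\qquad s_0:=\frac{(\theta\gamma)\wedge\beta}{\ab},\qquad
\delta:=\frac12\wedge\frac{\theta\gamma}{\ab}\wedge\Big(1-\frac1\a+\frac\beta{\ab}\Big),
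$$
omitting the terms with $\beta$ if $b=0$. We require
\begin{equation}\label{H5}\tag{\bf H$_5$}
\eps':=(d+2)\eps/\a\leq\delta/8,\qquad\ab(1+\eps)\leq2 .
\end{equation}
\end{assumption}

The main case is $\eps=0$, where \eqref{H5} is automatic. A positive $\eps$ serves for symbols of variable order. For global estimates we also control the large jumps by
\begin{equation}\label{H6}\tag{\bf H$_6$}
\Re q(x,\xi)\leq\Lambda|\xi|^\a,\quad x\in\R^d,\ |\xi|\leq1 .
\end{equation}
Let $\sC^s_\Psi$, with norm $\|\cdot\|_s$, be the H\"older scale of $\Psi$ (Definition \ref{Def}). If $\Psi=1+|\xi|^\a$, then $\sC^s_\Psi=B^{\a s}_{\infty,\infty}$. We begin with a Schauder estimate.

\begin{theorem}\label{Th-Sch}
Assume \eqref{H1}--\eqref{H6} and let $s\in[-\delta/4,s_0]$. There are $\lambda_0,C>0$, depending only on $d$, $s$ and the constants of Assumption \ref{A1}, with the following property. For $\lambda\geq\lambda_0$ and $f\in\sC^s_\Psi$, exactly one $u\in\sC_\Psi^{1+s-\eps'}$ solves \eqref{PDE}, and
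\begin{equation}\label{Sch}
\lambda\|u\|_{s-\eps'}+\|u\|_{1+s-\eps'}\leq C\|f\|_s .
\end{equation}
\end{theorem}

The meaning of $\sL u$ for such $u$ is given in Lemma \ref{Le-Comm}.

The proof is built on the idea of Ling and Zhao \cite{LZ}, who extended a frequency localized maximum principle of Wang and Zhang \cite{WZ}. At a maximum point of a Littlewood--Paley block the drift disappears and the jumps give a damping of full order, so only a commutator remains. Two things are needed to use this idea when only the symbol is known. First, the pointwise principle is false for general L\'evy measures (Remark \ref{Re-False}). We show that it holds for all of them if one maximizes a local mean of the squared block (Lemma \ref{Le-Max}). Second, a small symbol need not be a small multiplier on $L^\infty$. We show that a small difference of two L\'evy exponents is one on each block, at the cost of the power $\theta$ (Lemma \ref{Le-Mult}).

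\medskip
A probability measure on the Skorokhod space $D(\R_+;\R^d)$ solves the martingale problem for $\sL$ if $f(X_t)-\int_0^t\sL f(X_r)\d r$ is a martingale for every $f\in C_c^\infty$. The problem is well posed if there is exactly one solution for each initial law. Our principal result answers the question above.

\begin{theorem}\label{Th-MP}
\begin{enumerate}
\item Under \eqref{H1}--\eqref{H6}, the closure of $(\sL,C_c^\infty)$ in $C_0(\R^d)$ generates a conservative Feller semigroup $(P_t)$.
\item Suppose each $x_0\in\R^d$ has a neighbourhood in which \eqref{H1}--\eqref{H5} hold, with $\psi$ and all constants depending on $x_0$. Then the martingale problem for $\sL$ is well posed.
\end{enumerate}
\end{theorem}

In particular, for any $\a\in(0,2]$ and $\gamma>0$, the two bounds
$$
\Re q(x,\xi)\geq c|\xi|^\a\quad(|\xi|\geq1),\qquad\|q(\cdot,\xi)\|_{C^\gamma}\leq C(1+|\xi|)^\a
$$
imply well-posedness, and one may add any drift $b\in C^\beta$ with $\beta>(1-\a)\vee0$. Anisotropic reference functions such as $\sum_i|\xi_i|^{\a_i}$ are allowed too.

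Variable order is covered by part (2). If $p$ is a real symbol satisfying \eqref{H1}--\eqref{H3} with $\eps=0$, and $m$ is H\"older with values in a compact subset of $(0,1)$, then (2) applies to $(1+p(x,\xi))^{m(x)}-1$. Near $x_0$ one takes the reference function $\Psi^{m_0}$ with $m_0$ slightly below $m(x_0)$. Unlike the parametrix constructions in \cite{Ku1,KKS,KKR}, our method gives no pointwise heat kernel bounds. It does give densities and the strong Feller property.

\begin{theorem}\label{Th-Den}
Under \eqref{H1}--\eqref{H6}, $P_t(x,\d y)=p_t(x,y)\d y$ for all $t>0$ and $x\in\R^d$. For $t\in(0,1]$,
$$
\|p_t(x,\cdot)\|_{B^{\a\delta/4}_{1,\infty}}\leq Ct^{-1},\qquad\|p_t(x,\cdot)-p_t(x',\cdot)\|_{L^1}\leq Ct^{-1}|x-x'|^{\a/2}.
$$
\end{theorem}

Finally we drop the scaling condition \eqref{H1}. The required smoothness then grows with the dimension.

\begin{theorem}\label{Th-No}
Let $b=0$ and $\eps=0$, and allow any $\gamma>0$ in \eqref{H3}.
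\begin{enumerate}
\item If $\gamma>d/2$ and \eqref{H2}, \eqref{H3} hold for some real L\'evy exponent $\psi$, then the martingale problem is well posed.
\item If $\gamma<d/2$, there is a real symbol satisfying \eqref{H2}, \eqref{H3} with $\psi(\xi)=\log(1+|\xi|^2)$ for which uniqueness fails.
\item If $\gamma<d/16$, there is such a counterexample for some $\psi$ with $\psi(\xi)\geq c|\xi|^r$ for $|\xi|\geq1$, where $c,r>0$.
\end{enumerate}
\end{theorem}

Part (1) lowers the smoothness in Hoh's theorem and removes its growth condition. Part (2) shows that $d/2$ is the critical exponent. By part (3), no smoothness independent of $d$ suffices even under Hoh's growth condition. We do not settle the endpoint $\gamma=d/2$, nor the range $d/16\leq\gamma\leq d/2$ under that growth condition.

\medskip
Section 2 sets up a Littlewood--Paley decomposition adapted to $\Psi$. Theorems \ref{Th-Sch}, \ref{Th-MP}, \ref{Th-Den} and \ref{Th-No} are proved in Sections 3, 4, 5 and 6 respectively.

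\section{Preliminary}
We write $\<y\>=(1+|y|^2)^{1/2}$ and $\delta_zu=u(\cdot+z)-u$. The spectrum of $u$ is the support of $\hat u$. A L\'evy exponent $p$ has a triplet $(\ell,Q,\nu)$, and $p(D)$ extends to $C_b^2$ by
$$
-p(D)u=\ell\cdot\nabla u+\tfrac12\mathrm{tr}(Q\nabla^2u)+\int\big(\delta_zu-\1_{|z|\leq1}z\cdot\nabla u\big)\nu(\d z).
$$
The following facts are standard (see \cite{BSW}). The function $\sqrt{\Re p}$ is subadditive, and for $r>0$
\begin{equation}\label{triplet}
r^2|Q|+\int(r^2|z|^2\wedge1)\nu(\d z)\leq C_d\sup_{|\xi|\leq r}\Re p(\xi),\qquad|\ell|\leq C_d\sup_{|\xi|\leq1}|p(\xi)| .
\end{equation}
In particular the triplets of a symbol are bounded uniformly in $x$.

\begin{lemma}\label{Le-Weak}
If $U\in C_b^{2+a}$ for some $a\in(0,1)$ and $U(x_n)\to\sup U$, then $\limsup_n\sL U(x_n)\leq0$.
\end{lemma}
\begin{proof}
By Taylor's formula, $\nabla U(x_n)\to0$ and $\nabla^2U(x_n)\leq o(1)$ as a quadratic form. Hence the local part of $\sL$ and the jumps $|z|\leq r$ contribute at most $o(1)+Cr^a$. For fixed $r\in(0,1)$ the other jumps contribute at most $o(1)$. Let $r\to0$.
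\end{proof}

In the rest of this section \eqref{H1} is assumed. It makes the sublevel sets of $\Psi$ comparable with ellipsoids.

\begin{lemma}\label{Le-Ell}
There are $R>1$ and symmetric positive definite matrices $M_j$, $j\geq1$, such that, with $R_j:=R^j$ and $E_j:=M_j\overline{B_1}$,
\begin{enumerate}[(a)]
\item $\Psi\leq CR_j$ on $8E_j$, and $\Psi\geq cR_j$ outside the interior of $E_j$;
\item $8E_j\subset E_{j+1}$;
\item $|M_j|\leq CR_j^{1/\a}$ and $|M_j^{-1}|\leq CR_j^{-1/\ab}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\sqrt\Psi$ is subadditive. By \eqref{H1}, $\Psi(\xi)\geq\Lambda^{-1}|\xi|^\a$ and $\Psi(t\xi)\leq4\Lambda\Psi(\xi)$ for $t\in[0,1]$. Let $R\geq4\Lambda$. The set $V_j=\{\Psi\leq R_j\}$ is compact and symmetric, and lies between the balls of radii $cR_j^{1/\ab}$ and $CR_j^{1/\a}$. John's theorem gives a centred ellipsoid with $E_j\subset\operatorname{conv}V_j\subset\sqrt d\,E_j$, and (c) follows.

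A point of $\operatorname{conv}V_j$ is a convex combination of $d+1$ points of $V_j$. So $\Psi\leq CR_j$ on $E_j$, and by subadditivity on $8E_j$. If $\xi$ is not interior to $E_j$ and $n=\lceil2\sqrt d\rceil$, then $R_j<\Psi(n\xi)\leq n^2\Psi(\xi)$. This proves (a) with constants independent of $R$. For large $R$, (a) implies (b).
\end{proof}

Fix a smooth radial $\chi:\R^d\to[0,1]$, equal to $1$ on $B_1$ and to $0$ outside $B_{3/2}$.

\begin{definition}\label{Def}
Let $S_0=0$, and for $j\geq1$ let $S_j=\chi(M_j^{-1}D)$ and $\Delta_j=S_j-S_{j-1}$. For $s\in\R$, the space $\sC^s_\Psi$ consists of the real $u\in\sS'$ with
$$
\|u\|_s:=\sup_{j\geq1}R_j^s\|\Delta_ju\|_\infty<\infty .
$$
\end{definition}

H\"older scales adapted to a symbol appear, in an isotropic setting, in \cite{HZ}. The spectrum of $\Delta_ju$ lies in $2E_j$ and, for $j\geq2$, misses the interior of $E_{j-1}$. We have $S_ju=h_j*u$, where $h_j=\det M_j\cdot h(M_j\cdot)$ and $h\in\sS$ has integral $1$ and vanishing higher moments. By Lemma \ref{Le-Ell}(c),
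\begin{equation}\label{Bern}
\int|h_j(y)||y|^a\d y\leq C_aR_j^{-a/\ab}\quad(a\geq0),\qquad\|\nabla\Delta_ju\|_\infty\leq CR_j^{1/\a}\|\Delta_ju\|_\infty .
\end{equation}
These bounds give the embeddings
\begin{equation}\label{emb}
L^\infty\subset\sC^0_\Psi,\qquad C_b^2\subset\sC^1_\Psi,\qquad C_b^\infty\subset\textstyle\bigcap_s\sC^s_\Psi,\qquad\sC_\Psi^{3/4}\subset C^{\a/2},
\end{equation}
where $C^1$ is read as the Lipschitz class.

\section{Schauder Estimate for \eqref{PDE}}

\subsection{The case $q(x,\xi)=p(\xi)$}
The frequency localized maximum principle of \cite{WZ,LZ} says that $p(D)v(x)\geq c\|v\|_\infty$ if $v$ has spectrum in an annulus and $v(x)=\|v\|_\infty$. It was proved for L\'evy measures with a density bounded below on a set of positive measure, and some such restriction is necessary.

\begin{remark}\label{Re-False}
Let $F$ be the Fej\'er kernel with mean $1$ and maximum $F(0)=4$. Put $A=(4-F)/3$ and $v(x)=1-A(x_1)A(x_2)$ on $\R^2$. Then $v$ is a trigonometric polynomial with mean zero, $|v|\leq1$, and $v=1$ on both axes. Hence $p(D)v(0)=0$ for $p(\xi)=|\xi_1|^\a+|\xi_2|^\a$.
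\end{remark}

An $L^p$ substitute for singular measures, with $p<\infty$, was used in \cite{CZZ}. We keep the maximum principle and change the quantity to be maximized. Fix a real even $\phi\in\sS$ with spectrum in $B_1$, $\|\phi\|_{L^2}=1$ and $\phi(0)\neq0$. For $\rho\in(0,1]$ and a bounded real function $v$, put
$$
\phi_\rho:=\rho^{d/2}\phi(\rho\,\cdot),\qquad U:=\phi_\rho^2*v^2 .
$$
Since $\phi^2$ is bounded below near $0$, covering $\R^d$ by balls of radius $c/\rho$ gives
\begin{equation}\label{cover}
\sup_x\int\rho^d\<\rho(y-x)\>^{-d-1}v(y)^2\d y\leq C\|U\|_\infty .
\end{equation}
If $v$ has spectrum in $\overline{B_2}$, it equals its convolution with a fixed Schwartz function. The Cauchy--Schwarz inequality and \eqref{cover} then yield
\begin{equation}\label{equiv}
\|U\|_\infty\leq\|v\|_\infty^2\leq C\rho^{-d}\|U\|_\infty .
\end{equation}

\begin{lemma}[Averaged frequency localized maximum principle]\label{Le-Max}
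There is $c_0=c_0(d)>0$ with the following property. Let $p$ be a L\'evy exponent and $v$ a bounded real function with compact spectrum. Suppose that $\Re p\geq\mu$ on the spectrum of $v$ and $\Re p\leq c_0\mu$ on $B_\rho$. Then
\begin{equation}\label{Max}
2\phi_\rho^2*\big(v\,p(D)v\big)\geq p(D)U+\tfrac\mu4\big(2U-\|U\|_\infty\big)\quad\text{on }\R^d .
\end{equation}
In particular, the left side is at least $\frac\mu4\|U\|_\infty$ at every maximum point of $U$. With $\mu=0$, \eqref{Max} holds without any condition on $p$.
\end{lemma}
\begin{proof}
Let $\Gamma(v)=\nabla v\cdot Q\nabla v+\int(\delta_zv)^2\nu(\d z)\geq0$. Since $2v\,p(D)v-p(D)v^2=\Gamma(v)$, we have to bound $\phi_\rho^2*\Gamma(v)$ from below. By translation it is enough to do so at $0$.

The spectrum of the Schwartz function $w=\phi_\rho v$ is within distance $\rho$ of that of $v$. By subadditivity, $\Re p\geq(1-\sqrt{c_0})^2\mu\geq\mu/2$ there, if $c_0$ is small. Plancherel's theorem gives
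$$
\mu\,U(0)=\mu\|w\|_{L^2}^2\leq2\int\Re p\,|\hat w|^2\d\xi=\int\Gamma(w)\d y .
$$
From $\delta_zw=\phi_\rho\delta_zv+v(\cdot+z)\delta_z\phi_\rho$ we get $\int\Gamma(w)\leq2\int\phi_\rho^2\Gamma(v)+2I$, where
$$
I=\int v^2\,\nabla\phi_\rho\cdot Q\nabla\phi_\rho\,\d y+\int\!\!\int v(y+z)^2\,(\delta_z\phi_\rho(y))^2\d y\,\nu(\d z).
$$
If $\rho|z|>1$, the inner integral is at most $4\|U\|_\infty$. If $\rho|z|\leq1$, then $(\delta_z\phi_\rho(y))^2\leq C\rho^2|z|^2\rho^d\<\rho y\>^{-d-1}$, and \eqref{cover} applies. The gradient term is treated in the same way. By \eqref{triplet},
$$
I\leq C\|U\|_\infty\Big(\rho^2|Q|+\int(\rho^2|z|^2\wedge1)\nu(\d z)\Big)\leq Cc_0\mu\|U\|_\infty .
$$
Choose $c_0$ with $Cc_0\leq1/4$.
\end{proof}

The next proof is the classical Bernstein--Carlson passage from $L^2$ to $L^1$. The tail of the L\'evy measure replaces the usual smoothness in $\xi$.

\begin{lemma}\label{Le-Mult}
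Let $p_1,p_2$ be L\'evy exponents with $|p_i|\leq A$ and $|p_1-p_2|\leq\eta A$ on $B_4$, and with $\Re p_i(\xi)\leq A|\xi|^\a$ on $B_1$. Then every bounded $v$ with spectrum in $\overline{B_2}$ satisfies
$$
\|p_1(D)v-p_2(D)v\|_\infty\leq C(d,\a)A\eta^\theta\|v\|_\infty .
$$
\end{lemma}
\begin{proof}
Fix $g\in\sS$ with spectrum in $B_4$ such that $v=g*v$ for all these $v$. Then $p_i(D)v=k_i*v$ with $k_i=p_i(D)g$, and we must estimate $\|k_1-k_2\|_{L^1}$. We may assume $0<\eta\leq2$. Let $r\geq2$. By Plancherel's theorem,
$$
\|k_1-k_2\|_{L^1(B_r)}\leq Cr^{d/2}\|k_1-k_2\|_{L^2}\leq CA\eta r^{d/2}.
$$
Since $g$ and its derivatives decay rapidly, \eqref{triplet} shows that the local part of $p_i(D)$ and the jumps $|z|\leq r/2$ contribute at most $CAr^{-2}$ to $\|k_i\|_{L^1(B_r^c)}$. The other jumps contribute at most
$$
2\|g\|_{L^1}\,\nu_i(|z|>r/2)\leq C\sup_{|\xi|\leq2/r}\Re p_i(\xi)\leq CAr^{-\a}.
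$$
Thus $\|k_1-k_2\|_{L^1}\leq CA(\eta r^{d/2}+r^{-\a})$. Take $r=2(2/\eta)^{2/(d+2\a)}$.
\end{proof}

\subsection{General case}
Assume \eqref{H1}--\eqref{H6}. Let $\sL^x$ be the translation invariant operator obtained by freezing $q$ and $b$ at $x$. We first note that
\begin{equation}\label{low}
\Re q(x,M_j\xi)\leq CR_j^{1+\eps}|\xi|^\a,\quad|\xi|\leq1 .
\end{equation}
If $|M_j\xi|\leq1$, this follows from \eqref{H6} and Lemma \ref{Le-Ell}(c). Otherwise \eqref{H1} gives $\Psi(M_j\xi)\leq\Lambda|\xi|^\a\Psi(M_j\xi/|\xi|)\leq C|\xi|^\a R_j$, and we use \eqref{H3}.

Apply Lemma \ref{Le-Mult} to $q(x,M_k\cdot)$, $q(x',M_k\cdot)$ and $(\Delta_ku)\circ M_k^{-1}$, with $A=CR_k^{1+\eps}$ and $\eta=|x-x'|^\gamma$. Together with \eqref{Bern} for the drift, this gives
\begin{equation}\label{omega}
\begin{gathered}
\|(\sL^x-\sL^{x'})\Delta_ku\|_\infty\leq C\omega_k(|x-x'|)\|\Delta_ku\|_\infty,\\
\omega_k(r):=R_k^{1+\eps}r^{\theta\gamma}+R_k^{1/\a}r^\beta .
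\end{gathered}
\end{equation}
The last term is absent if $b=0$.

\begin{lemma}[Commutator estimate]\label{Le-Comm}
Let $s\in[-\delta/4,s_0]$ and $u\in\sC_\Psi^{1+s-\delta/2}$. Then $\sL u:=\sum_k\sL\Delta_ku$ converges in $\sS'$, and for all $j\geq1$ and $x,y\in\R^d$,
\begin{equation}\label{Comm}
|S_j\sL u(y)-\sL^xS_ju(y)|\leq C\big(1+R_j^{1/\ab}|x-y|\big)R_j^{-s}\|u\|_{1+s-\delta/2}.
\end{equation}
The same holds with $\Delta_j$ in place of $S_j$.
\end{lemma}
\begin{proof}
Fix $k$ and put $v=\Delta_ku$ and $F(x,y)=\sL^xv(y)$, so that $\sL v(y)=F(y,y)$. We claim that
\begin{equation}\label{Commk}
|S_j\sL v(y)-\sL^xS_jv(y)|\leq C\big(1+R_j^{1/\ab}|x-y|\big)\,\omega_k\big(R_{j\vee k}^{-1/\ab}\big)\|v\|_\infty .
\end{equation}
The difference on the left equals $\int h_j(y-y')\big(F(y',y')-F(x,y')\big)\d y'$. For $k\leq j+1$ the claim follows from \eqref{omega}, \eqref{Bern} and $\omega_k(tr)\leq(1+t)\omega_k(r)$.

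For $k\geq j+2$ we have $S_jv=0$. Put $\tilde F(y)=\int h_{k-2}(y-x')F(x',y)\d x'$. For each $x'$, the integrand as a function of $y$ has spectrum outside $\frac12E_{k-1}$, by Lemma \ref{Le-Ell}(b). Hence so does $\tilde F$, and $S_j\tilde F=0$. Moreover $\|\sL v-\tilde F\|_\infty\leq C\omega_k(R_k^{-1/\ab})\|v\|_\infty$ by \eqref{omega}. This proves \eqref{Commk}.

Let $s_+=s\vee0$. The definitions of $s_0$ and $\delta$ give
$$
\omega_k\big(R_{j\vee k}^{-1/\ab}\big)\|\Delta_ku\|_\infty\leq2\Big(\frac{R_k}{R_j}\Big)^{s_+}R_k^{1+\eps-\delta}\|\Delta_ku\|_\infty\leq2R_j^{-s}R_k^{-\delta/8}\|u\|_{1+s-\delta/2}.
$$
In particular the terms $\sL v-\tilde F$ are summable over $k$ in $L^\infty$. The terms $\tilde F$ are summable in $\sS'$, since they are bounded by a power of $R_k$ and their spectra avoid balls of radius $cR_k^{1/\ab}$. Summing \eqref{Commk} gives \eqref{Comm}.
\end{proof}

For $u\in C_b^2$ this definition of $\sL u$ agrees with the usual one, by dominated convergence.

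We now rescale Lemma \ref{Le-Max}. By \eqref{H2} and Lemma \ref{Le-Ell}(a), there are $j_0$ and $c>0$ such that $\Re q(x,\cdot)\geq8cR_j$ on the spectrum of $\Delta_ju$ whenever $j\geq j_0$. Put
$$
\mu_j:=cR_j\1_{j\geq j_0},\qquad\rho_j:=c_1R_j^{-\eps/\a},\qquad W_j:=\det M_j\cdot\phi_{\rho_j}^2(M_j\cdot).
$$
If $c_1$ is small, \eqref{low} shows that Lemma \ref{Le-Max} applies to $(\Delta_ju)\circ M_j^{-1}$ and $p(\xi)=q(x,M_j\xi)-\ii b(x)\cdot M_j\xi$, with $\mu=8\mu_j$ and $\rho=\rho_j$. Thus $v=\Delta_ju$ and $U=W_j*v^2$ satisfy, for every $x$,
\begin{equation}\label{Maxj}
-2W_j*(v\,\sL^xv)(x)\geq-\sL U(x)+2\mu_j\big(2U(x)-\|U\|_\infty\big).
\end{equation}
By the last assertion of Lemma \ref{Le-Max}, \eqref{Maxj} remains true if $\tau\Delta$, $\tau\geq0$, is added to $\sL$ and $\sL^x$. The weight $W_j$ is a probability density, and by Lemma \ref{Le-Ell}(c) and \eqref{equiv},
\begin{equation}\label{Wj}
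\begin{gathered}
\int W_j(y)\big(1+R_j^{1/\ab}|y|\big)^2\d y\leq C\rho_j^{-2},\\
\|v\|_\infty\leq C\rho_j^{-d/2}\|U\|_\infty^{1/2},\qquad\rho_j^{-1-d/2}\leq CR_j^{\eps'}.
\end{gathered}
\end{equation}

\begin{proposition}\label{Pr-Ap}
Let $s\in[-\delta/4,s_0]$. There are $\lambda_0,C$ as in Theorem \ref{Th-Sch} such that \eqref{Sch} holds whenever $\lambda\geq\lambda_0$, $\tau\geq0$, $u\in\sC_\Psi^{1-3\delta/4}$ and $f:=\lambda u-\sL u-\tau\Delta u\in\sC^s_\Psi$.
\end{proposition}
\begin{proof}
Let $\lambda\geq1$, and suppose first that $u\in\sC_\Psi^{1+s-\delta/2}$. For every $x$, the block $v=\Delta_ju$ solves
$$
\lambda v-(\sL^x+\tau\Delta)v=\Delta_jf+\big(\Delta_j\sL u-\sL^x\Delta_ju\big).
$$
Multiply by $2v$, convolve with $W_j$ and evaluate at $x$. By \eqref{Maxj}, \eqref{Comm}, \eqref{Wj} and the Cauchy--Schwarz inequality,
\begin{multline*}
2\lambda U-(\sL+\tau\Delta)U+2\mu_j\big(2U-\|U\|_\infty\big)\\
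\leq2\|U\|_\infty^{1/2}\big(\|\Delta_jf\|_\infty+C\rho_j^{-1}R_j^{-s}\|u\|_{1+s-\delta/2}\big).
\end{multline*}
Evaluate this along a maximizing sequence of $U$ and use Lemma \ref{Le-Weak}. Since $\lambda+R_j\leq C(\lambda+\mu_j)$, \eqref{Wj} gives
$$
(\lambda+R_j)\|\Delta_ju\|_\infty\leq CR_j^{\eps'-s}\big(\|f\|_s+\|u\|_{1+s-\delta/2}\big).
$$
Therefore
\begin{equation}\label{boot}
\lambda\|u\|_{s-\eps'}+\|u\|_{1+s-\eps'}\leq C\big(\|f\|_s+\|u\|_{1+s-\delta/2}\big).
\end{equation}
As $\eps'<\delta/2$, interpolation absorbs the last term when $\lambda$ is large.

It remains to remove the extra assumption on $u$. It holds for the index $-\delta/4$, and each use of \eqref{boot} raises the known regularity of $u$ by at least $3\delta/8$. So it holds for $s$ after finitely many steps.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Th-Sch}]
Uniqueness and \eqref{Sch} follow from Proposition \ref{Pr-Ap}. For existence we add viscosity.

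Fix $\tau>0$. For $t\in[0,1]$ let $A_t=t(\sL+\tau\Delta)+(1-t)\Delta$, and regard the drift as part of the symbol. Since $\ab(1+\eps)\leq2$, these operators satisfy \eqref{H1}--\eqref{H6} uniformly in $t$, with reference function $1+|\xi|^2$, indices $\a$ and $2$, exponent $\gamma\wedge\beta$, $\eps=0$ and no separate drift. The corresponding scale is the usual H\"older scale. So for a small $a>0$, Lemma \ref{Le-Comm} with $y=x$ shows that $A_t:C_b^{2+a}\to C_b^a$ is bounded, and Proposition \ref{Pr-Ap} gives
$$
\|u\|_{C^{2+a}}\leq C_{\tau,\lambda}\big(\|\lambda u-A_tu\|_{C^a}+\|u\|_{C^a}\big),\quad\lambda>0 .
$$
By Lemma \ref{Le-Weak}, $\lambda\|u\|_\infty\leq\|\lambda u-A_tu\|_\infty$, so interpolation removes the last term. The method of continuity shows that $\lambda-\sL-\tau\Delta$ maps $C_b^{2+a}$ onto $C_b^a$ for every $\lambda>0$.

Return to the original scale, and let $u_n\in C_b^2$ solve $\lambda u_n-\sL u_n-\frac1n\Delta u_n=S_nf$. By Proposition \ref{Pr-Ap} and \eqref{emb}, $(u_n)$ is bounded in $\sC_\Psi^{1+s-\eps'}\subset C^{\a/2}$. A subsequence converges boundedly and locally uniformly to some $u\in\sC_\Psi^{1+s-\eps'}$. For each $k$, $\sL\Delta_ku_n\to\sL\Delta_ku$ boundedly and pointwise. By \eqref{Commk}, the series $\sum_kS_j\sL\Delta_ku_n$ converges uniformly in $n$. Hence $S_j(\lambda u-\sL u-f)=0$ for all $j$, and $u$ solves \eqref{PDE}.
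\end{proof}

\section{Martingale Problem and Feller Semigroup}
We use two known facts.
\begin{enumerate}[(F1)]
\item For every symbol $q$ and bounded continuous $b$, the martingale problem has a solution for each initial law (\cite[Theorem 3.15]{Ho2}, \cite{Ku2}).
\item Suppose each point has an open neighbourhood $O$ and an operator $\tilde\sL$ of the same type, with well posed martingale problem, such that $\tilde\sL f=\sL f$ on $O$ for all $f\in C_c^\infty$. Then the martingale problem for $\sL$ is well posed (by (F1) and \cite[Chapter 4, Theorems 6.1 and 6.2]{EK}).
\end{enumerate}

\begin{lemma}\label{Le-HY}
Suppose $\sL$ maps $C_c^\infty$ into $C_0$ and, for some $\lambda>0$, the uniform closure of $(\lambda-\sL)C_b^\infty$ contains $C_c^\infty$. Then the closure of $(\sL,C_c^\infty)$ generates a conservative Feller semigroup, and the martingale problem is well posed.
\end{lemma}
\begin{proof}
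For $w\in C_b^\infty$ we have $\sL(\chi(\cdot/n)w)\to\sL w$ boundedly and pointwise. So a finite signed measure that annihilates $(\lambda-\sL)C_c^\infty$ annihilates $(\lambda-\sL)C_b^\infty$, and must be zero. Hence $(\lambda-\sL)C_c^\infty$ is dense in $C_0$. Since $\sL$ satisfies the positive maximum principle, the Hille--Yosida--Ray theorem gives the semigroup, and the choice $w=1$ shows that it is conservative. The associated process is the only solution of the martingale problem. See \cite[Chapter 4, Theorems 2.2, 2.7 and 4.1]{EK} for these three steps.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Th-MP}]
(1) By \eqref{H6} and \eqref{triplet}, the L\'evy measures satisfy $\nu(x,\{|z|>r\})\leq Cr^{-\a}$ for $r\geq1$. So $\sL$ maps $C_c^\infty$ into $C_0$. For $f\in C_c^\infty$, let $u$ be the solution given by Theorem \ref{Th-Sch} with $s=s_0$. By \eqref{Comm} with $y=x$,
$$
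\|(\lambda-\sL)S_ju-S_jf\|_\infty\leq CR_j^{-s_0}\|f\|_{s_0}\to0 .
$$
As $S_ju\in C_b^\infty$ and $S_jf\to f$ uniformly, Lemma \ref{Le-HY} applies.

(2) Fix $x_0$ and a cutoff $0\leq\zeta\leq1$, equal to $1$ near $x_0$ and compactly supported in the given neighbourhood. Replace $q$ by $\zeta(x)q(x,\xi)+(1-\zeta(x))q(x_0,\xi)$ and $b$ by $\zeta b$. By (F2), we may thus assume that \eqref{H1}--\eqref{H5} hold globally and that $q$ is independent of $x$ outside a compact set.

To obtain \eqref{H6}, let $G$ be a standard Gaussian vector and put
$$
q^\flat(x,\xi):=\bE\big[q(x,\xi+G)-q(x,G)\big].
$$
The L\'evy--Khintchine formula shows that $q^\flat$ is a symbol with L\'evy measures $\e^{-|z|^2/2}\nu(x,\d z)$, and that
$$
(q-q^\flat)(x,\xi)=\int(1-\e^{\ii\xi\cdot z})(1-\e^{-|z|^2/2})\nu(x,\d z).
$$
The last measures have uniformly bounded mass, so $q^\flat$ satisfies \eqref{H2} with a larger $\Lambda$. It satisfies \eqref{H3} because $\Psi(\xi+G)\leq2\Psi(\xi)+2\Psi(G)$, and \eqref{H6} because $\Re q^\flat\leq C|\xi|^2$. Hence (1) applies to $\sL^\flat=-q^\flat(x,D)+b\cdot\nabla$.

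The operator $\sL-\sL^\flat$ is bounded in the supremum norm and maps $C_c^\infty$ into $C_0$, so it is a bounded operator on $C_0$. By bounded perturbation, $(\lambda-\sL)C_c^\infty$ is dense in $C_0$ for large $\lambda$. Lemma \ref{Le-HY} finishes the proof.
\end{proof}

\section{Regularity of the transition density}

\begin{proof}[\bf Proof of Theorem \ref{Th-Den}]
Let $\sigma=1-\delta/2$ and let $\bar\sL$ be the generator of $(P_t)$. By Proposition \ref{Pr-Ap} with $s=0$, the graph norm of $\bar\sL$ dominates $\|\cdot\|_\sigma$ on the core $C_c^\infty$. So the domain of $\bar\sL$ embeds into $\sC_\Psi^\sigma$, and there $\bar\sL$ agrees with the operator of Lemma \ref{Le-Comm}.

Let $f\in C_c^\infty$ and $u(t)=P_tf$. Then $u\in C^1(\R_+;C_0)$, $\partial_tu=\sL u$ and $\sup_t\|u(t)\|_\sigma<\infty$. Put $U(t)=W_j*(\Delta_ju(t))^2\in C_0$ and $m(t)=\|U(t)\|_\infty$. The function $m$ is Lipschitz. Wherever it is differentiable, $m'(t)=\partial_tU(t,x)$ at each maximum point $x$ of $U(t)$. So \eqref{Maxj}, \eqref{Comm} and \eqref{Wj} give
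$$
m'\leq-2\mu_jm+C\rho_j^{-1}m^{1/2}\|u\|_\sigma\quad\text{a.e.}
$$
Integrating this inequality and using \eqref{Wj} again,
$$
\|\Delta_ju(t)\|_\infty\leq CR_j^{\eps'}\Big(\e^{-\mu_jt}\|\Delta_jf\|_\infty+\int_0^t\e^{-\mu_j(t-r)}\|u(r)\|_\sigma\d r\Big).
$$
We have $\sigma+\eps'+\delta/4\leq1-\delta/8$, and $R_j^{1-\delta/8}\e^{-\mu_jt}\leq Ct^{\delta/8-1}$ for $t\leq1$. Hence
$$
\|u(t)\|_\sigma\leq Ct^{\delta/8-1}\|f\|_{-\delta/4}+C\int_0^t(t-r)^{\delta/8-1}\|u(r)\|_\sigma\d r .
$$
The singular Gronwall inequality and \eqref{emb} yield
\begin{equation}\label{smooth}
\|P_tf\|_{C^{\a/2}}\leq C\|P_tf\|_\sigma\leq Ct^{-1}\|f\|_{-\delta/4},\quad t\in(0,1].
\end{equation}
By density this holds for all $f\in C_0$. Since $\|f\|_{-\delta/4}\leq C\|f\|_\infty$, it gives the claimed H\"older bound in total variation.

Now let $f\in C_c$ with $|f|\leq1$, and let $f_i$ be its usual dyadic block at frequency $2^i$. Then $\Delta_jf_i=0$ unless $R_j^{1/\a}\geq c2^i$, so $\|f_i\|_{-\delta/4}\leq C2^{-i\a\delta/4}$. By \eqref{smooth} and duality, the $i$-th dyadic block of $P_t(x,\cdot)$ has $L^1$ norm at most $Ct^{-1}2^{-i\a\delta/4}$. This proves absolute continuity and the Besov bound for $t\leq1$. Absolute continuity for $t>1$ follows from the semigroup property.
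\end{proof}

\section{Symbols without scaling}
In this section $\zeta\in C_c^\infty(B_3)$ satisfies $0\leq\zeta\leq1$ and $\zeta=1$ on $B_2$.

\subsection{The case $\gamma>d/2$}
The exponent $d/2$ is familiar from the $L^2$ theory of rough pseudo-differential operators \cite{CM}. The estimate below is the usual proof that $H^\sigma$ is an algebra.

\begin{proof}[\bf Proof of Theorem \ref{Th-No} (1)]
Fix $x_0$ and $\sigma\in(d/2,\gamma)$. For $r\in(0,1)$ put $p(\xi)=q(x_0,\xi/r)$ and
$$
\tilde q(x,\xi)=\zeta(x)q(x_0+rx,\xi/r)+(1-\zeta(x))p(\xi),\qquad a(x,\xi)=\frac{\tilde q(x,\xi)-p(\xi)}{\Lambda+p(\xi)} .
$$
After the change of variables $x\mapsto x_0+rx$, the operator $-\tilde q(x,D)$ coincides with $\sL$ near $x_0$. By (F2) it is enough to treat $\tilde q$ for one value of $r$.

By \eqref{H2} and \eqref{H3}, $\sup_\xi\|a(\cdot,\xi)\|_{H^\sigma}\leq Cr^{\gamma\wedge1}$. The Fourier transform of $a(x,D)g$ at $\eta$ is $c\int\hat a(\eta-\xi,\xi)\hat g(\xi)\d\xi$, where $\hat a$ is taken in $x$. Since $\sup_\eta\<\eta\>^{2\sigma}\int\<\eta-\xi\>^{-2\sigma}\<\xi\>^{-2\sigma}\d\xi<\infty$, the Cauchy--Schwarz inequality gives
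$$
\|a(x,D)g\|_{H^\sigma}^2\leq C\int\!\!\int\<\eta-\xi\>^{2\sigma}|\hat a(\eta-\xi,\xi)|^2\<\xi\>^{2\sigma}|\hat g(\xi)|^2\d\xi\,\d\eta\leq Cr^{2(\gamma\wedge1)}\|g\|_{H^\sigma}^2 .
$$
So $1+a(x,D)$ is invertible on $H^\sigma$ for small $r$. If $\hat g\in C_c$, then $w=(\Lambda+p(D))^{-1}g\in C_b^\infty$ and $(\Lambda+\tilde q(x,D))w=g+a(x,D)g$. These functions are dense in $H^\sigma$, which embeds into $C_0$. Taking real parts, we can apply Lemma \ref{Le-HY}.
\end{proof}

\subsection{The counterexamples}
We perturb a L\'evy process on a sequence of thin sets, the $n$-th being a union of concentric shells. From the $n$-th set, jumps are steered into the $(n-1)$-th. This changes the jump law drastically but the symbol very little, because the Fourier transform of a localized chirp $\e^{\ii N|z|^2}$ is $O(N^{-d/2})$. The use of chirps for this purpose is classical in the theory of absolutely convergent Fourier series. One solution will hardly meet the thin sets. Another will come down through them from $n=\infty$ in a short time.

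\subsubsection*{Parameters}
In case (2) of Theorem \ref{Th-No}, take $\varrho>1$ close to $1$ and then a large integer $J$. In case (3), take $\varrho=4$ and $J=1$. In both cases $\gamma\varrho<\frac d2(1-2\varrho^{-J})$, so we can fix $\kappa\in(0,\frac14)$ with
\begin{equation}\label{kappa}
15\kappa+\gamma\varrho(1+12\kappa)\leq\tfrac d2\big(1-2(1+10\kappa)\varrho^{-J}\big).
\end{equation}
Put
$$
N_n=\exp(\varrho^n),\quad D_n=\lceil N_n^{6\kappa}\rceil,\quad r_l=N_{lJ}^{-1-10\kappa},\quad
\lambda_l=\begin{cases}\log N_{lJ}&\text{in case (2)},\\ N_l^\kappa&\text{in case (3)}.\end{cases}
$$
The index $l$ runs over $l\geq l_0$, where $l_0$ is so large that $\lambda_l\leq N_{lJ}^\kappa$. Let $n_0=(l_0+1)J$. Below, constants $C$ do not depend on $l_0$, and $o(1)$ tends to $0$ as $l_0\to\infty$, uniformly in all other variables.

Let $K\in C_c^\infty(B_1)$ be an even probability density, let $K_l=r_l^{-d}K(\cdot/r_l)$, and put
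$$
\psi_0(\xi)=\sum_l\lambda_l\int(1-\cos\xi\cdot z)K_l(z)\d z\asymp\sum_l\lambda_l\,(r_l^2|\xi|^2\wedge1).
$$
Considering $r_l^{-1}\leq|\xi|<r_{l+1}^{-1}$, we see that $1+\psi_0$ is comparable with $1+\log(1+|\xi|^2)$ in case (2). In case (3), $\psi_0(\xi)\geq c|\xi|^{\kappa/(4+40\kappa)}$ for $|\xi|\geq1$. The constants in these two statements depend on $l_0$.

\subsubsection*{The operator}
Define $2\pi$-periodic functions
$$
F_n(t)=\sum_{|k|<D_n}\Big(1-\frac{|k|}{D_n}\Big)\e^{\ii kt}=\frac{\sin^2(D_nt/2)}{D_n\sin^2(t/2)},\qquad e_n(t)=\frac{\sin^2(t/2)}{N_n^{-4\kappa}+\sin^2(t/2)} .
$$
Then $0\leq e_nF_n\leq N_n^{-2\kappa}$, and $1-e_n$ has mean at most $CN_n^{-2\kappa}$. Let $g_n=1$ for $n<n_0$. For $n\geq n_0$ put
\begin{align*}
g_n(x)&=e_n(N_n|x|^2)\,e_n(D_nN_n|x|^2),\\
H_n(x,z)&=\tfrac12\sum_\pm F_n(N_n|x\pm z|^2)\,F_n(D_nN_n|x\mp z|^2).
\end{align*}
The $n$-th thin set is the region where $g_n$ is small. In polar coordinates, treating $|x|\leq N_n^{-1/2}$ separately, one finds
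\begin{equation}\label{thin}
\int_{B_3}(1-g_n)\d x\leq CN_n^{-2\kappa}.
\end{equation}
On $B_3$, derivatives of $g_n$ of order $i$ are bounded by $C_iN_n^{(1+8\kappa)i}$. By the Leibniz rule and the rapid growth of $N_n$, the same is true of any product of factors $g_k$ or $1-g_k$ with distinct indices $k\leq n$.

For $n>lJ$ put
$$
w_{l,n}=(1-g_n)\prod_{lJ<k<n}g_k,\qquad\tau(l,n)=\max\{n-1,(l+1)J\}.
$$
Since $\sum_nw_{l,n}\leq1$, the function
$$
k_l(x,z)=1+\zeta(x)\sum_{n>lJ}w_{l,n}(x)\big(H_{\tau(l,n)}(x,z)-1\big)
$$
is nonnegative. It is even in $z$. Our operator is
\begin{equation}\label{Lce}
\sL u(x)=\sum_l\lambda_l\int\delta_zu(x)\,k_l(x,z)K_l(z)\d z .
\end{equation}

\begin{lemma}\label{Le-Chirp}
Let $\tau\geq(l+1)J$ and $I_{l,\tau}(x,\xi)=\int\e^{\ii\xi\cdot z}(H_\tau(x,z)-1)K_l(z)\d z$. For all $x,\xi\in\R^d$ and $lJ<n\leq\tau+1$,
\begin{gather}
|I_{l,\tau}(x,\xi)|+\|\zeta w_{l,n}I_{l,\tau}(\cdot,\xi)\|_{C^\gamma}\leq CN_\tau^{-3\kappa},\label{flat}\\
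\int g_\tau(x+z)H_\tau(x,z)K_l(z)\d z\leq CN_\tau^{-2\kappa}.\label{land}
\end{gather}
\end{lemma}
\begin{proof}
The Fourier transform of $\e^{\ii\omega|z|^2}$ has constant modulus $c|\omega|^{-d/2}$. So for every multi-index $\mu$ and every $\eta\in\R^d$,
\begin{equation}\label{disp}
\Big|\int z^\mu K_l(z)\e^{\ii(\omega|z|^2+\eta\cdot z)}\d z\Big|\leq C_\mu(|\omega|r_l^2)^{-d/2}.
\end{equation}
Write $N=N_\tau$ and $D=D_\tau$. The function $H_\tau-1$ is a combination, with coefficients at most $1$, of at most $8D^2$ functions
$$
\exp\big(\ii N(k|x\pm z|^2+k'D|x\mp z|^2)\big),\qquad|k|,|k'|<D,\quad(k,k')\neq(0,0).
$$
Here $\omega=N(k+k'D)$, so $|\omega|\geq N$. An $x$-derivative of order $i$ multiplies such a function by a polynomial in $(x,z)$ with coefficients at most $C_i(D^2N)^i$. Also $N_n\leq N^\varrho$ and $N_{lJ}\leq N^{\varrho^{-J}}$. Hence, for integers $i\geq0$,
$$
\|\zeta w_{l,n}I_{l,\tau}(\cdot,\xi)\|_{C^i}\leq C_iN^{12\kappa}\,N^{\varrho(1+12\kappa)i}\,N^{-\frac d2(1-2(1+10\kappa)\varrho^{-J})},
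$$
and $|I_{l,\tau}|$ obeys the bound with $i=0$ for all $x$. Interpolation in $i$ and \eqref{kappa} give \eqref{flat}. Finally,
$$
g_\tau(x+z)H_\tau(x,z)\leq\tfrac12N^{-2\kappa}\big(F_\tau(DN|x-z|^2)+F_\tau(N|x-z|^2)\big).
$$
By \eqref{disp} and \eqref{kappa}, both Fej\'er factors have bounded integrals against $K_l$. This proves \eqref{land}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Th-No} (2) and (3)]
By \eqref{flat}, $\int k_lK_l\,\d z=1+O(N_{lJ}^{-3\kappa})$. The operator \eqref{Lce} has the real symbol
$$
q(x,\xi)=\psi_0(\xi)+\sum_l\sum_{n>lJ}\lambda_l\,\zeta(x)w_{l,n}(x)\big(I_{l,\tau(l,n)}(x,0)-I_{l,\tau(l,n)}(x,\xi)\big).
$$
The $(l,n)$ term has $C^\gamma$ norm at most $CN_{lJ}^{-\kappa}N_{n-1}^{-\kappa}$, uniformly in $\xi$. So $q$ is continuous and $\sup_\xi\|q(\cdot,\xi)-\psi_0(\xi)\|_{C^\gamma}<\infty$. This gives \eqref{H2} and \eqref{H3}, with $\psi=\log(1+|\xi|^2)$ in case (2) and $\psi=\psi_0$ in case (3). We now construct two solutions whose initial law is uniform on $B_1$.

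\smallskip
\emph{Step 1: two approximations.}
Let $m>n_0$ be a multiple of $J$ and let $\iota\in\{0,1\}$. Define $\sL_{m,\iota}$ by \eqref{Lce} with three changes: keep only the levels with $lJ<m$, replace $g_m$ by the constant $\iota$, and replace $g_n$ by $1$ for $n>m$. The jump rates are now bounded. Let $X^{m,\iota}$ be the corresponding jump process, started from the uniform law on $B_1$.

By \eqref{flat}, the symbols of $\sL_{m,\iota}$ are bounded by $C(1+|\xi|^2)$, and for each $\xi$ they converge to $q$ uniformly in $x$. So $\sL_{m,\iota}f\to\sL f$ uniformly for $f\in C_c^\infty$. The expected total length of the jumps during a time $h$ after any bounded stopping time is at most
\begin{equation}\label{length}
Ch\sum_l\lambda_lr_l=h\cdot o(1).
\end{equation}
By Aldous' criterion the laws of $X^{m,\iota}$ are tight, and their limit points as $m\to\infty$ solve the martingale problem for $\sL$ \cite[Chapter 4, Lemma 5.1]{EK}. The functional $\Phi(X)=\int_0^1g_{n_0}(X_t)\d t$ is bounded and continuous on the Skorokhod space. It therefore suffices to prove that, uniformly in $m$,
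\begin{equation}\label{goal}
\bE\Phi(X^{m,1})\geq1-o(1),\qquad\bE\Phi(X^{m,0})\leq o(1),
\end{equation}
and then to fix a large $l_0$.

\smallskip
\emph{Step 2: the case $\iota=1$.}
Let $Z$ be the compound Poisson process with jump measure $\sum_{lJ<m}\lambda_lK_l(z)\d z$ and the same initial law. The density of $Z_t$ is at most $|B_1|^{-1}$. At the point $x$, the jump measures of $Z$ and $X^{m,1}$ differ in total variation by at most
$$
C\zeta(x)\sum_{n\geq n_0}(1-g_n(x))\sum_{lJ<n}\lambda_l\leq C\zeta(x)\sum_{n\geq n_0}N_n^\kappa(1-g_n(x))=:\Theta(x).
$$
By Duhamel's formula and \eqref{thin}, for $t\leq1$ the laws of $Z_t$ and $X^{m,1}_t$ differ in total variation by at most
$$
2\int_0^1\bE\Theta(Z_r)\d r\leq C\sum_{n\geq n_0}N_n^{-\kappa}=o(1).
$$
Moreover $\bE(1-g_{n_0})(Z_t)=o(1)$, by \eqref{thin} and because $Z$ also obeys \eqref{length}. This proves the first half of \eqref{goal}.

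\smallskip
\emph{Step 3: the case $\iota=0$.}
Now $g_m=0$. Put $G_n=\prod_{k\leq n}g_k$ and $T_lu(x)=\int u(x+z)k_l(x,z)K_l(z)\d z$. We claim that on $B_2$,
\begin{align}
T_lG_n&\leq G_{n\wedge lJ}+CN_{lJ}^{-2\kappa}&&\text{for all }n<m,\label{T1}\\
T_lG_n&\leq G_{n+1}+CN_{lJ}^{-2\kappa}&&\text{for }(l+1)J\leq n<m.\label{T2}
\end{align}
For $|z|\leq r_l$ we have $|\delta_zG_{n\wedge lJ}|\leq Cr_lN_{lJ}^{1+8\kappa}=CN_{lJ}^{-2\kappa}$. Since $G_n\leq G_{n\wedge lJ}$, this gives \eqref{T1}.

For \eqref{T2}, write $G_n=G_{lJ}G'$ with $G'=\prod_{lJ<i\leq n}g_i$. The same increment bound gives $T_lG_n\leq G_{lJ}\,T_lG'+CN_{lJ}^{-2\kappa}$. The weights $w_{l,k}$ now sum to $1$, so $k_l=\sum_kw_{l,k}H_{\tau(l,k)}$ on $B_2$. If $k\leq n+1$, then $lJ<\tau(l,k)\leq n$. Hence $G'\leq g_{\tau(l,k)}$, and \eqref{land} applies to these terms. The remaining weights sum to $G'g_{n+1}$. So $T_lG'\leq G'g_{n+1}+CN_{lJ}^{-2\kappa}$, and \eqref{T2} follows.

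Define a Lyapunov function by
$$
V=\sum_{n_0\leq n<m}c_nG_n,\qquad c_{lJ+i}=\frac1{\lambda_{l-1}}\Big(1+\frac{\lambda_l}{\lambda_{l-1}}\Big)^{J-1-i}\quad(l>l_0,\ 0\leq i<J).
$$
In case (2) the ratio $\lambda_l/\lambda_{l-1}$ is constant, and in case (3) $J=1$. In both cases $0\leq V\leq\sum_nc_n=o(1)$. Let $v_k=G_{k-1}-G_k\geq0$. From \eqref{T1}, \eqref{T2}, $T_l1=1+O(N_{lJ}^{-3\kappa})$ and $\sum_l\lambda_lN_{lJ}^{-2\kappa}=o(1)$, we obtain on $B_2$
$$
\sL_{m,0}V\leq\sum_{l>l_0}\lambda_l\sum_{lJ<k\leq n<(l+1)J}c_nv_k-\sum_{l\geq l_0}\lambda_l\sum_{(l+1)J\leq n<m}c_nv_{n+1}+o(1),
$$
where $lJ<m$ in both sums. Each $k\in(n_0,m]$ can be written as $k=lJ+i$ with $l>l_0$ and $1\leq i\leq J$. Keeping only the level $l-1$ in the negative sum, the coefficient of $v_k$ is at most
$$
\lambda_l\sum_{k\leq n<(l+1)J}c_n-\lambda_{l-1}c_{k-1}=\Big[\Big(1+\frac{\lambda_l}{\lambda_{l-1}}\Big)^{J-i}-1\Big]-\Big(1+\frac{\lambda_l}{\lambda_{l-1}}\Big)^{J-i}=-1 .
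$$
As $\sum_{n_0<k\leq m}v_k=g_{n_0}$, we conclude that $\sL_{m,0}V\leq-g_{n_0}+o(1)$ on $B_2$.

Let $T$ be the exit time of $X^{m,0}$ from $B_2$. Dynkin's formula gives
$$
\bE\int_0^{1\wedge T}g_{n_0}(X^{m,0}_t)\d t\leq\|V\|_\infty+o(1)=o(1).
$$
By \eqref{length}, the event $\{T\leq1\}$ has probability $o(1)$. This proves the second half of \eqref{goal}, and the theorem.
\end{proof}

Conditioning on $X_0$ shows that uniqueness also fails for some deterministic starting point.

\end{document}
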